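\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Eb}{\mathbb E}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}

\title{Scalability of random frames: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A frame is scalable if nonnegative weights turn it into a tight frame. Chen, Kutyniok, Okoudjou, Philipp, and Wang showed that $M$ independent uniform unit vectors in $\R^N$ form a scalable frame with positive probability exactly when $M\ge N(N+1)/2$, and they gave two-sided bounds on the probability of failure in terms of spherical caps. We give a short proof based on Farkas' lemma and Carath\'eodory's theorem, with no ellipsoids and no perturbation argument. Counting the caps in antipodal pairs improves their upper bound and corrects their lower bound, which we show to be false as stated in every dimension $N\ge2$.
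\end{abstract}

\maketitle

\section{Introduction}

Frames represent a signal by more coefficients than its dimension requires, and this surplus protects the signal against noise and loss of data. Reconstruction is easiest for tight frames, where no operator has to be inverted. One would therefore like to make a given frame tight while changing only the lengths of its vectors. This paper concerns the probability that this can be done for a random frame.

\subsection{Scalability of Frames}
Throughout, $N\ge2$. A family $\Phi=\{\vphi_i\}_{i=1}^M$ in the unit sphere $\Sb^{N-1}\subset\R^N$ is a \emph{scalable frame} if
\begin{equation}\label{e:scal}
\sum_{i=1}^M c_i\vphi_i\vphi_i^T=I\qquad\text{for some }c_1,\ldots,c_M\ge0.
\end{equation}
The notion is due to Kutyniok, Okoudjou, Philipp, and Tuley \cite{kopt}, who characterized it by means of Farkas' lemma. In \cite{kop}, Carath\'eodory's theorem was used to show that at most
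\[
K:=\frac{N(N+1)}2
\]
nonzero weights are needed, and the scalable frames were shown to be nowhere dense when $M<K$.

\subsection{How Often is a Frame Scalable?}
Let $\vphi_1,\ldots,\vphi_M$ be independent and uniform on $\Sb^{N-1}$, and let $P_{M,N}$ be the probability of \eqref{e:scal}. Write $A_r$ for the normalized area of a cap $\{x\in\Sb^{N-1}:\ip xd\ge\cos r\}$ of angular radius $r$, where $d\in\Sb^{N-1}$. Put
\[
\alpha:=\frac12\arccos\sqrt{\frac{N-1}N},\qquad a:=\arccos\frac1{\sqrt N},
\]
and let $C_N$ be the least number of caps of radius $\alpha$ that cover $\Sb^{N-1}$.

The main theorem of Chen, Kutyniok, Okoudjou, Philipp, and Wang \cite[Theorem 4.9]{ckopw} asserts that $P_{M,N}=0$ for $M<K$, and that for $M\ge K$ one has $P_{M,N}>0$ and
\begin{equation}\label{e:old}
C_N(1-A_\alpha)^M\,\ge\,1-P_{M,N}\,\ge\,(1-A_a)^{M-N},
\end{equation}
so that $P_{M,N}\to1$ as $M\to\infty$. (All references to \cite{ckopw} are to the arXiv version of June 2014.) Besides a dimension count, a covering argument, and a conditioning argument, their proof has three ingredients.
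\begin{itemize}
\item \emph{Minimal Ellipsoids.} John's theorem and its consequences \cite[Section 2.3]{ckopw} yield one necessary and one sufficient condition for scalability.
\item \emph{Random Signs.} An expectation, computed through the singular value decomposition \cite[Lemma 4.5]{ckopw}, disposes of $N$ of the vectors in the lower bound.
\item \emph{Perturbation.} Positivity comes from a stability estimate for strictly scalable frames \cite[Lemma 4.7]{ckopw}, applied to a frame built from a result in \cite{cc}.
\end{itemize}

The lower bound in \eqref{e:old} needs a correction. Its proof keeps the frame vectors out of a cap around a point $d$, but they must also be kept out of the cap around $-d$. Hence $A_a$ has to be replaced by $2A_a$. Without this change the bound reads $\frac12\ge\frac9{16}$ for $N=2$ and $M=4$.

\subsection{Our Contributions}
We first replace each of the three ingredients by a few lines. Both conditions for scalability follow directly from \eqref{e:scal}, the sufficient one by looking at the smallest eigenvalue of a Farkas certificate (Theorem \ref{t:cond}). The $N$ vectors are handled by adding up $N$ unit normals (Lemma \ref{l:normals}). Positivity is deduced from the upper bound, so no scalable frame has to be constructed or perturbed. This gives Theorem \ref{t:main}, which contains every assertion of \cite[Theorem 4.9]{ckopw}, with a stronger upper bound and with the lower bound corrected. We then show that in no dimension can the correction be avoided (Proposition \ref{p:false}).

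Several ideas are borrowed. The statement of Theorem \ref{t:cond}, the dimension count, the covering and conditioning arguments, and the idea of choosing signs come from \cite{ckopw}. The certificate is that of \cite[Section 3.1]{kopt}, and the proof of Theorem \ref{t:cond}(a) is the usual computation with a decomposition of the identity (cf.\ \cite{ball}). The use of Carath\'eodory's theorem to reduce the sample size appears in the work of Hayakawa, Lyons, and Oberhauser \cite[Propositions 4 and 5]{hlo} on convex hulls of general random samples. Applied to $\vphi\vphi^T-I/N$, their Proposition 4 also gives positivity and convergence to $1$, although not the cap bounds. It relies on an earlier result for positivity at some sample size, which here comes free with the upper bound.

\subsection{Outline}
Section \ref{s:cond} contains the deterministic statements, and Section \ref{s:prob} derives the main theorem from them. Section \ref{s:false}, which plays no part in that proof, refutes the uncorrected lower bound.

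\section{Conditions for scalability}\label{s:cond}

In this section we relate scalability to the angles that the frame vectors make with a single direction. We work in the $K$-dimensional space $\Sym_N$ of real symmetric $N\times N$ matrices with the inner product $\tr(XY)$, noting that $\tr(Y\vphi\vphi^T)=\ip{Y\vphi}{\vphi}$.

We quote two facts about vectors $b,v_1,\ldots,v_M$ in a Euclidean space of dimension $K$; see \cite[Chapter 7]{sch}.
\begin{itemize}
\item \emph{Farkas' Lemma.} If $b$ is not a nonnegative combination of the $v_i$, then some $y$ satisfies $\ip yb<0\le\ip y{v_i}$ for all $i$.
\item \emph{Carath\'eodory's Theorem.} If $b$ is a nonnegative combination of the $v_i$, then it is a nonnegative combination of at most $K$ of them.
\end{itemize}

\begin{theorem}\label{t:cond}
Let $\Phi=\{\vphi_i\}_{i=1}^M\subset\Sb^{N-1}$.
\begin{enumerate}
\item[(a)] If $\Phi$ is scalable, then $\max_i\ip d{\vphi_i}^2\ge\frac1N$ for every $d\in\Sb^{N-1}$.
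\item[(b)] If $\Phi$ is not scalable, then $\max_i\ip d{\vphi_i}^2<\frac{N-1}N$ for some $d\in\Sb^{N-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a). By \eqref{e:scal}, $\sum_ic_i\ip d{\vphi_i}^2=1$ and $\sum_ic_i=\tr I=N$.

(b). Farkas' lemma gives $Y\in\Sym_N$ with
\begin{equation}\label{e:cert}
\tr Y<0\le\ip{Y\vphi_i}{\vphi_i}\qquad\text{for all }i.
\end{equation}
The smallest eigenvalue of $Y$ is negative. Scale $Y$ so that it equals $-1$, and let $d$ be a corresponding unit eigenvector. Then $B:=Y+I$ is positive semidefinite, $Bd=0$, and $\tr B<N$. As no eigenvalue of $B$ exceeds $\tr B$,
\[
1\le\ip{B\vphi_i}{\vphi_i}\le(\tr B)\bigl(1-\ip d{\vphi_i}^2\bigr).
\]
Hence $1-\ip d{\vphi_i}^2>1/N$ for all $i$.
\end{proof}

The next lemma shows that $N$ vectors in general position violate the condition in (a).

\begin{lemma}\label{l:normals}
If no two of $\vphi_1,\ldots,\vphi_N\in\Sb^{N-1}$ are orthogonal, then there is $d\in\Sb^{N-1}$ with $\ip d{\vphi_i}^2<\frac1N$ for $i=1,\ldots,N$.
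\end{lemma}

\begin{proof}
For $i=1,\ldots,N$ in turn, pick a unit vector $u_i$ orthogonal to all $\vphi_j$ with $j\ne i$, and choose its sign so that $\ip{u_i}{u_1+\dots+u_{i-1}}\ge0$. Then $x:=u_1+\dots+u_N$ satisfies $\|x\|^2\ge N$. The hypothesis gives $u_i\ne\pm\vphi_i$, so $|\ip x{\vphi_i}|=|\ip{u_i}{\vphi_i}|<1$. Take $d=x/\|x\|$.
\end{proof}

\section{Probability of scalability}\label{s:prob}

We can now prove the main theorem. Since the weights in \eqref{e:scal} sum to $N$, the scalable families form a closed, hence measurable, subset of $(\Sb^{N-1})^M$.

\begin{theorem}\label{t:main}
Let $N\ge2$ and $K=N(N+1)/2$.
\begin{enumerate}
\item[(i)] If $M<K$, then $P_{M,N}=0$.
\item[(ii)] If $M\ge K$, then $P_{M,N}>0$ and
\begin{equation}\label{e:new}
C_N(1-2A_\alpha)^M\,\ge\,1-P_{M,N}\,\ge\,(1-2A_a)^{M-N}.
\end{equation}
In particular, $P_{M,N}\to1$ as $M\to\infty$.
\end{enumerate}
\end{theorem}

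\begin{proof}
(i). A proper subspace of $\Sym_N$ is orthogonal to some $Y\ne0$, and the nonzero quadratic form $\ip{Y\vphi}{\vphi}$ vanishes only on a null subset of the sphere. So $\vphi_i\vphi_i^T$ lies in a given proper subspace with probability zero. Adding one matrix at a time, we see that for $M<K$ the matrices $I,\vphi_1\vphi_1^T,\ldots,\vphi_M\vphi_M^T$ are almost surely linearly independent. This excludes \eqref{e:scal}.

(ii). For the upper bound, fix a cover of $\Sb^{N-1}$ by $C_N$ caps of radius $\alpha$. If $\Phi$ is not scalable, Theorem \ref{t:cond}(b) gives a point $d$ at angular distance greater than $2\alpha$ from all the points $\pm\vphi_i$. If $R$ is a cap of the cover containing $d$, then no $\vphi_i$ lies in $R\cup(-R)$. For each fixed $R$ this has probability $(1-2A_\alpha)^M$, and we sum over the $C_N$ caps.

For the lower bound, condition on $\vphi_1,\ldots,\vphi_N$. Almost surely no two of them are orthogonal, so we may fix $d$ as in Lemma \ref{l:normals}. The other $M-N$ vectors all satisfy $\ip d{\vphi_i}^2<1/N$ with probability $(1-2A_a)^{M-N}$, and then $\Phi$ is not scalable by Theorem \ref{t:cond}(a).

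Finally, the upper bound gives $P_{M,N}\to1$, so $P_{L,N}>0$ for some $L\ge K$. By Carath\'eodory's theorem, a scalable family of $L$ vectors has a scalable subfamily of $K$ vectors. Thus $0<P_{L,N}\le\binom LK P_{K,N}$. Since adding vectors preserves scalability, $P_{M,N}\ge P_{K,N}>0$ for all $M\ge K$.
\end{proof}

\section{Necessity of the correction}\label{s:false}

The upper bound in \eqref{e:new} implies the one in \eqref{e:old}. In this section we show that the lower bound in \eqref{e:old} is false, beginning with the plane.

\begin{example}
Let $N=2$ and $\vphi_i=(\cos\theta_i,\sin\theta_i)^T$. Then
\[
2\vphi_i\vphi_i^T-I=\begin{pmatrix}\cos2\theta_i&\sin2\theta_i\\ \sin2\theta_i&-\cos2\theta_i\end{pmatrix},
\]
so $\Phi$ is scalable exactly when the origin lies in the convex hull of the independent uniform points $z_i=(\cos2\theta_i,\sin2\theta_i)$. Up to a null event, this fails exactly when the half circle running counterclockwise from some $z_i$ contains all the points. These $M$ events are almost surely disjoint, and so
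\[
1-P_{M,2}=\frac M{2^{M-1}},
\]
as was also found in \cite[Example 4.6]{ckopw}. Here $A_a=\frac14$. For $M=4$ we get $1-P_{4,2}=\frac12<\frac9{16}=(1-A_a)^2$, contrary to \eqref{e:old}. The corrected bound $2^{-(M-2)}$ has the exact exponential rate.
\end{example}

In general dimension we use Gr\"unbaum's inequality \cite{gru}: a hyperplane through the centroid of an $n$-dimensional convex body leaves at least the fraction $(n/(n+1))^n$ of the volume on each side. We apply it to a simplex, as is done for a different problem in \cite{feige}.

\begin{proposition}\label{p:false}
For every $N\ge2$ and all sufficiently large $M$,
\[
1-P_{M,N}<(1-A_a)^{M-N}.
\]
\end{proposition}

\begin{proof}
Let $\vphi$ be uniform on $\Sb^{N-1}$, let $\mathcal T$ be the compact set of matrices in $\Sym_N$ with trace $0$ and operator norm $1$, and put
\[
\gamma:=\sqrt{1-(1-1/N)^{N-1}}.
\]

We first claim that $p:=\Pr(\ip{Z\vphi}{\vphi}\ge0)\le\gamma$ for each $Z\in\mathcal T$. Let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $Z$, and let $g_j,h_j$ be independent standard normal variables. Then
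\[
p^2=\Pr\Bigl(\sum_j\lambda_jg_j^2\ge0,\ \sum_j\lambda_jh_j^2\ge0\Bigr)
\le\Pr\Bigl(\sum_j\lambda_j(g_j^2+h_j^2)\ge0\Bigr).
\]
The $N$ variables $g_j^2+h_j^2$ are independent and exponential with a common mean. Divided by their sum, they form a uniform point of the standard $(N-1)$-dimensional simplex. The hyperplane $\sum_j\lambda_jx_j=0$ cuts this simplex through its centroid, so Gr\"unbaum's inequality gives $p^2\le\gamma^2$.

Next we check that $\gamma<1-A_a$. With $V_k:=(h_1^2+\dots+h_k^2)/k$ and $f(v):=\Pr(g_1\ge\sqrt v)$, the Gaussian representation of $\vphi$ gives
\[
A_a=\Pr\bigl(g_1\ge\sqrt{V_{N-1}}\bigr)=\Eb f(V_{N-1}).
\]
The function $f$ is convex, because $f'(v)=-e^{-v/2}/\sqrt{8\pi v}$ is increasing. Moreover, $V_{k+1}$ is the average of the $k+1$ means obtained by omitting one term, each of which is distributed as $V_k$. By Jensen's inequality, $A_a$ is therefore nonincreasing in $N$. It equals $\frac14$ for $N=2$, and for $N=4$ it equals
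\[
\frac2\pi\int_0^{\pi/3}\sin^2t\,dt=\frac13-\frac{\sqrt3}{4\pi}<\frac15.
\]
Consequently,
\begin{align*}
\gamma^2&\le\tfrac59<\tfrac9{16}\le(1-A_a)^2&&\text{for }N=2,3,\\
\gamma^2&<1-\tfrac1e<\tfrac{16}{25}<(1-A_a)^2&&\text{for }N\ge4.
\end{align*}

Now fix $\beta$ with $\gamma<\beta<1-A_a$. By the first claim, each $Z\in\mathcal T$ admits $\veps_Z>0$ with $\Pr(\ip{Z\vphi}{\vphi}\ge-\veps_Z)\le\beta$. Cover $\mathcal T$ by finitely many of the open operator norm balls with center $Z$ and radius $\veps_Z$, say $L$ of them. If $\Phi$ is not scalable and $Y$ is as in \eqref{e:cert}, then a positive multiple of $Y-\frac{\tr Y}NI$ lies in $\mathcal T$, and its quadratic form is positive at every $\vphi_i$. Hence one of the $L$ centers $Z$ satisfies $\ip{Z\vphi_i}{\vphi_i}\ge-\veps_Z$ for all $i$. It follows that $1-P_{M,N}\le L\beta^M$, which is less than $(1-A_a)^{M-N}$ for large $M$.
\end{proof}

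\end{document}
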